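\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\begin{document}
\title{{\bf Invariance of plurigenera for Vaisman manifolds and towers of torus bundles}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We prove that the plurigenera of an iterated principal torus bundle over a compact K\"ahler orbifold do not change under small deformations. Nothing is assumed about the deformed manifolds. The same holds for locally conformally K\"ahler manifolds with potential. In particular, all plurigenera are constant in a smooth family of compact Vaisman manifolds, which proves a conjecture of Ornea and Verbitsky in a stronger form. The basic plurigenera of Sasakian manifolds are deformation invariant as well. The proof compares the canonical bundle of a formal deformation with that of a K\"ahler orbifold, where the extension theorem for log pluricanonical forms applies.
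\vspace{3mm}\\
2020 Mathematics Subject Classification: 32G05, 32J27, 53C55, 53C25
\end{abstract}
\tableofcontents

\section{Introduction}

This article carries the invariance of plurigenera over to a class of compact complex manifolds which are in general not K\"ahler. Projective families were treated by Siu \cite{si1,si2}, and K\"ahler families recently in \cite{lpwz,lw,hl1}. For arbitrary compact complex manifolds the statement is false \cite{na}.

\subsection{The conjecture of Ornea and Verbitsky}

Write $P_m(M)=\dim H^0(M,mK_M)$ for the $m$-th plurigenus of a compact complex manifold $M$. A Hermitian form $\omega$ is {\bf locally conformally K\"ahler} (LCK) if $d\omega=\theta\wedge\omega$ for a closed $1$-form $\theta$. If $\theta$ is parallel and nonzero, $M$ is called a {\bf Vaisman manifold}. More generally, $M$ is {\bf LCK with potential} if some Galois covering carries a positive strictly plurisubharmonic function which the deck transformations multiply by constants. See \cite{ov2} for these notions.

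\begin{conjecture}{\em (\cite[Conjecture 6.4]{ov3})}\label{conj}
The Kodaira dimension is constant in a smooth family $M_t$ $(t\in\mathbb R)$ of compact Vaisman manifolds. $\square$
\end{conjecture}

A Vaisman manifold has a canonical foliation by curves, which is transversely K\"ahler. Ornea and Verbitsky showed that the Kodaira dimension is unchanged by a particular deformation that makes the leaves compact \cite[Theorem 6.3]{ov3}. They outlined an approach to Conjecture \ref{conj} by applying Siu's theorem to the resulting leaf spaces. These leaf spaces are orbifolds, they depend on choices, and the parameter is real, so Siu's theorem does not apply to them as it stands.

We use the structure of one member of the family only. For the manifolds considered below, a given torus fibration need not survive a deformation. Moreover the Fr\"olicher spectral sequence need not degenerate, so even the case $m=1$ requires an argument. We proceed in four steps.
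\begin{enumerate}
\item Using a nonzero pluricanonical form, find a fibration $f:M\to F$ onto a K\"ahler orbifold without holomorphic vector fields.
\item Show that this fibration survives every formal deformation of $M$.
\item Show that its relative canonical bundle remains trivial.
\item Extend pluricanonical forms on $F$ and pull them back.
\end{enumerate}
In the third step, two kinds of nilpotency take the place of Hodge theory.

\begin{center}
\begin{tabular}{|l|l|}
\hline
{\bf What has to be preserved} & {\bf Why it is preserved}\\
\hline\hline
The fibration $M\to F$ & $F$ has no vector fields\\
\hline
The volume form on each fibre & a Lie algebra is nilpotent\\
\hline
The triviality of $f_*K_{M/F}$ & the monodromy is unipotent\\
\hline
\end{tabular}
\end{center}

\subsection{Main results}

Manifolds and orbifolds are connected, a torus is a compact complex torus, and $\Delta$ is the unit disc.

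\begin{definition}\label{tower}
A compact complex manifold $M$ is a {\bf torus tower} over an orbifold $B$ if there is a sequence
\[
M=B_l\longrightarrow B_{l-1}\longrightarrow\cdots\longrightarrow B_0=B
\]
of holomorphic principal torus bundles in the orbifold sense (Section \ref{orb}). $\square$
\end{definition}

Multiple fibres are thus allowed, and there is no condition on the characteristic classes of the bundles.

\begin{theorem}\label{main}
Let $M$ be a torus tower over a compact K\"ahler orbifold and let $m\geq1$.
\begin{enumerate}
\item If $\cM\to\Delta$ is a proper holomorphic submersion with central fibre $M$, every element of $H^0(M,mK_M)$ extends to an element of $H^0(\cM,mK_{\cM/\Delta})$.
\item In every differentiable family $\{M_t\}$ of compact complex manifolds with $M_0=M$, we have $P_m(M_t)=P_m(M)$ for $t$ near $0$. $\square$
\end{enumerate}
\end{theorem}

\begin{theorem}\label{lck}
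Both conclusions of Theorem \ref{main} hold for every compact LCK manifold with potential. Hence every plurigenus is constant in a differentiable family of such manifolds over a connected base. In particular Conjecture \ref{conj} is true. $\square$
\end{theorem}

The $m$-th {\bf basic plurigenus} of a Sasakian manifold is the dimension of the space of transversely holomorphic $m$-canonical forms which are basic for the Reeb foliation.

\begin{corollary}\label{sasaki}
In a smooth family of Sasakian structures on a compact manifold, over a connected base, all basic plurigenera are constant. The Reeb foliation is allowed to vary. $\square$
\end{corollary}

For $m=1$ this is contained in Ra\'zny's theorem on basic Hodge numbers \cite{ra}.

These results come from a general criterion. Let $N$ be a compact complex manifold with trivial canonical bundle. We say that its volume form is {\bf persistent} if, for every formal deformation of $N$ over a ring $R=\C[[x_1,\dots,x_e]]$, it extends to a relative canonical form over each Artinian quotient of $R$.

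\begin{theorem}\label{crit}
Let $f:M\to F$ be a holomorphic submersion, in the orbifold sense, from a compact complex manifold onto a compact K\"ahler orbifold, with connected fibres of dimension $d$. Suppose that
\begin{enumerate}
\item[(a)] $K_{M/F}$ is trivial;
\item[(b)] $\mathrm{Hom}(\Omega^1_F,R^1f_*\cO_M)=0$;
\item[(c)] $R^df_*\C$ is unipotent, that is, a successive extension of constant local systems;
\item[(d)] the volume form of every fibre is persistent.
\end{enumerate}
Then both conclusions of Theorem \ref{main} hold for $M$. $\square$
\end{theorem}

\begin{remark}
The word ``principal'' cannot be removed from Definition \ref{tower}. Nakamura's threefold \cite[\S3, Case III-(3b)]{na} is a holomorphic fibre bundle over an elliptic curve, with a two-dimensional torus as fibre and hyperbolic monodromy. Its canonical bundle is trivial, yet it has arbitrarily small deformations of Kodaira dimension $-\infty$. Its product with a torus shows that the K\"ahler hypothesis on the base cannot simply be dropped either. $\square$
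\end{remark}

The deep analytic input is the K\"ahler extension theorem of Hu and Liu, which we quote as Theorem \ref{HL}. What is new here is the passage to non-K\"ahler manifolds.

Section 2 fixes conventions and puts that theorem in the form we need. Section 3 studies automorphisms preserving a pluricanonical form and produces the orbifold $F$. Section 4 verifies (a)--(d) for torus towers. Theorem \ref{crit} is proved in Section 5, and the other results in Section 6.

\section{Preliminaries}

\subsection{Orbifolds and principal bundles}\label{orb}

Orbifolds are complex and effective. A chart is a ball $U$ with a faithful linear action of a finite group. Sheaves, local systems, forms and vector fields are given on the charts, compatibly with the changes of charts. We write $\Theta_B$ for the tangent sheaf and define $P_m(B)$ by orbifold forms. The orbifold $B$ is determined by its underlying normal space $|B|$ and the branch divisors with their orders. If $B$ is K\"ahler, then $|B|$ is a K\"ahler space \cite{va}.

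Let $T$ be a torus. A {\bf principal $T$-bundle} over $B$ is given by the products $U\times T$, glued by holomorphic $T$-equivariant lifts of the changes of charts. If $T$ acts holomorphically and effectively on an orbifold $B'$ with finite stabilizers, then slices for the action make $B'\to B'/T$ a principal $T$-bundle.

For $f:M\to F$ as in Theorem \ref{crit}, and in particular for a torus tower, the pull-back to a chart is a proper submersion of manifolds $M_U\to U$, and $M_U\to M$ is unramified. Fibres and direct images of $f$ always mean those of the maps $M_U\to U$.

\subsection{Formal deformations}

Put $A_k=\C[t]/(t^{k+1})$. A {\bf formal deformation} of a manifold or orbifold $B$ over $\C[[t]]$ is a compatible system of flat deformations $B_k$ over $A_k$. We write $K_{B_k}$ for the canonical bundle relative to $A_k$. We say that $B$ has {\bf property $(E_m)$} if
\[
H^0(B_k,mK_{B_k})\longrightarrow H^0(B,mK_B)
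\]
is surjective for every formal deformation over $\C[[t]]$ and every $k$.

We use the following consequence of Grauert's comparison theorem \cite[Chapter III]{bs}. For a proper holomorphic map and a coherent sheaf, a section on a fibre which extends to all infinitesimal neighbourhoods of that fibre extends to an open neighbourhood. The infinitesimal extensions need not be given compatibly, since the spaces involved have finite dimension.

\begin{lemma}\label{formal}
If a compact complex manifold $M$ has property $(E_m)$, both conclusions of Theorem \ref{main} hold for $M$ and $m$. $\square$
\end{lemma}
{\bf Proof.} By the comparison theorem, every section extends to a neighbourhood of the central fibre. Cartan's Theorem B for the direct image on $\Delta$ gives an extension to $\cM$. Together with upper semicontinuity, this shows that $P_m$ is constant near $0\in\Delta$.

In the Kuranishi space of $M$, the locus where $P_m=P_m(M)$ is an analytic germ, by the semicontinuity theorem. It contains every curve germ through the origin, so it is a neighbourhood of the origin. Finally, every complex structure close to that of $M$ occurs over a point close to the origin \cite{ku}. $\square$

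\subsection{The extension theorem on K\"ahler orbifolds}

\begin{theorem}{\em (\cite[Theorem 1.1]{hl1}; see also \cite[Corollary 1.2]{hl2})}\label{HL}
Let $\mathcal W\to\Delta$ be a proper holomorphic submersion with connected K\"ahler fibres. Let $\mathcal D$ be a divisor with relative simple normal crossing support and coefficients in $[0,1]$, such that $m\mathcal D$ is integral. Then every section of $m(K_{W_0}+\mathcal D|_{W_0})$ extends to a section of $m(K_{\mathcal W/\Delta}+\mathcal D)$. $\square$
\end{theorem}

For projective families this goes back to \cite{hmx}.

\begin{proposition}\label{orbext}
A compact K\"ahler orbifold $F$ has property $(E_m)$ for every $m\geq1$. $\square$
\end{proposition}
{\bf Proof.} Kuranishi's construction applies to compact orbifolds \cite{ghs}, and the resulting family is formally versal \cite{gm}. A formal deformation of $F$ is therefore induced by a formal arc in the Kuranishi space. Fix $k$. By Artin approximation \cite{ar}, this arc agrees modulo $t^{k+1}$ with a convergent one. So $F_k$ is the truncation of a proper submersion of orbifolds $\mathcal F\to\Delta$. We shrink the disc when necessary.

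Finite group actions can be linearized along the parameter, so $|\mathcal F|$ with its branch divisor is locally a product over $\Delta$. A functorial projective log resolution $\mathcal W\to|\mathcal F|$ \cite{wl} respects these local products. Hence $\mathcal W\to\Delta$ is a submersion, and the exceptional divisors $\mathcal E_j$ and the strict transforms $\mathcal D_i$ of the branch divisors have relative simple normal crossings. The fibre $W_0$ is projective over the K\"ahler space $|F|$, so it is K\"ahler. The nearby fibres are K\"ahler by the stability theorem of Kodaira and Spencer.

Let $r_i$ be the order of branching along $\mathcal D_i$, and set
\[
\mathcal D=\sum_i\frac{\lfloor m(1-1/r_i)\rfloor}{m}\,\mathcal D_i+\sum_j\mathcal E_j .
\]
An orbifold form $s\in H^0(F,mK_F)$ has a pole of order at most $\lfloor m(1-1/r_i)\rfloor$ along the $i$-th branch divisor. Since $\int|s|^{2/m}<\infty$, its poles along the exceptional divisors have order less than $m$. Thus $s$ is a section of $m(K_{W_0}+\mathcal D|_{W_0})$, and it extends by Theorem \ref{HL}. On each chart of $\mathcal F$ the extension is holomorphic outside a set of codimension at least two, hence everywhere. Restrict it to $F_k$. $\square$

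\section{Automorphisms preserving a pluricanonical form}

We show that a nonzero pluricanonical form forces the relevant automorphism groups to be compact.

\subsection{Invariant measures}

The two lemmas of this subsection are standard.

\begin{lemma}\label{inv}
A connected complex Lie group acting holomorphically on a compact orbifold $B$ acts trivially on $H^0(B,mK_B)$. $\square$
\end{lemma}
{\bf Proof.} The action preserves $\int_B|s|^{2/m}$, so its orbits are bounded. Apply Liouville's theorem to each complex one-parameter subgroup. $\square$

\begin{lemma}\label{rec}
Let a connected linear algebraic group $L$ act meromorphically on an irreducible compact complex space $Z$. Suppose that it preserves a nonzero finite measure which gives no mass to proper analytic subsets. Then $L$ acts trivially. $\square$
\end{lemma}
{\bf Proof.} The group $L$ is generated by algebraic subgroups isomorphic to $\C$ or $\C^*$, so we may assume that it is one of these. Take $g=1\in\C$ or $g=1/2\in\C^*$, respectively. Orbit maps extend to $\mathbb P^1$, so for every $x$ the sequence $g^jx$ converges to a fixed point of $L$. By Poincar\'e recurrence, almost every $x$ is a cluster point of this sequence, and hence is fixed. The fixed locus is analytic and has full measure, so it is $Z$. $\square$

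\subsection{Removing vector fields from the base}

\begin{proposition}\label{novf}
Let $B$ be a compact K\"ahler orbifold with $P_m(B)>0$ for some $m$. Then there is a finite sequence of principal torus bundles from $B$ to a compact K\"ahler orbifold $F$ with $H^0(F,\Theta_F)=0$. $\square$
\end{proposition}
{\bf Proof.} Let $G$ be the identity component of the automorphism group of $B$. It is the identity component of the group of automorphisms of $|B|$ preserving each branch divisor. By the theorem of Fujiki and Lieberman \cite{fu,li}, it is an extension of a torus by a linear algebraic group acting meromorphically. Lemmas \ref{inv} and \ref{rec}, applied to $|s|^{2/m}$ for some $s\neq0$, show that the linear part is finite. Hence $G$ is a torus.

The identity component of the stabilizer of a point is also a torus. Its holomorphic representations on the jets at that point are trivial, so it is the trivial group. Thus $B\to B/G$ is a principal torus bundle. If $\omega$ is a K\"ahler form on $B$, the fibre integral of $\omega^{\dim G+1}$ is a K\"ahler form on $B/G$. The vertical tangent bundle is trivial, so $P_m(B/G)=P_m(B)$.

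If $H^0(B,\Theta_B)\neq0$, then $\dim B/G<\dim B$. We conclude by induction on the dimension. $\square$

\subsection{Submanifolds of Hopf manifolds}

A {\bf linear Hopf manifold} is a quotient $(\C^N\setminus0)/\langle\gamma\rangle$, where all eigenvalues of $\gamma\in GL_N(\C)$ have modulus less than $1$.

\begin{theorem}{\em (Ornea--Verbitsky \cite{ov1,ov2})}\label{OV}
Every compact Vaisman manifold is LCK with potential. Every compact LCK manifold with potential of dimension at least $3$ embeds holomorphically in a linear Hopf manifold. $\square$
\end{theorem}

The use of the Zariski closure of $\langle\gamma\rangle$ in the next proof follows Ornea and Verbitsky \cite{ov2,ov3}.

\begin{proposition}\label{hopf}
Let $M$ be a compact submanifold of positive dimension of a linear Hopf manifold. If $P_m(M)>0$ for some $m$, then $M$ is a principal elliptic bundle over a compact K\"ahler orbifold. $\square$
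\end{proposition}
{\bf Proof.} Let $\tilde M$ be a component of the preimage of $M$ in $\C^N\setminus0$. It is not compact, so its stabilizer in $\langle\gamma\rangle$ is nontrivial. After replacing $\gamma$ by a power we have $M=\tilde M/\langle\gamma\rangle$. By the Remmert--Stein theorem, $C=\tilde M\cup\{0\}$ is analytic.

Let $H$ be the Zariski closure of $\langle\gamma\rangle$ in $GL_N(\C)$. It is commutative. Let $I\subset\cO_{\C^N,0}$ be the ideal of $C$. Each space $(I+\mathfrak m^j)/\mathfrak m^j$ is stable under $\gamma$, and hence under $H$. So $H$ preserves the germ of $C$. As $\gamma$ is a contraction commuting with $H$, the group $H$ preserves $C$ and acts on $M$.

Let $\alpha_1,\dots,\alpha_N$ be the eigenvalues of $\gamma$. The group $H$ contains the semisimple part of $\gamma$. It therefore contains the diagonal group defined by those characters $a\in\mathbb Z^N$ for which $\prod\alpha_i^{a_i}=1$. The positive vector $(-\log|\alpha_i|)_i$ is orthogonal to all these $a$, and so is some positive integral vector. This gives a homomorphism $\lambda:\C^*\to H^0$ with positive weights. The quotient $X=\tilde M/\lambda(\C^*)$ is an irreducible subvariety of a weighted projective space, and $H$ acts on it algebraically.

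Take $0\neq s\in H^0(M,mK_M)$. By Lemma \ref{inv}, the measure $|s|^{2/m}$ on $\tilde M$ is $H^0$-invariant. The action of $\C^*$ is proper with compact quotient. Dividing by its Haar measure, we obtain a nonzero finite $H^0$-invariant measure on $X$ which gives no mass to proper analytic subsets. By Lemma \ref{rec}, $H^0$ acts trivially on $X$.

Let $\zeta$ be the nowhere vanishing vector field generating $\lambda$. Every vector field on $\tilde M$ coming from $H^0$ is now of the form $h\zeta$. The holomorphic function $h$ descends to $M$, so it is constant. Hence $H^0$ and $\lambda(\C^*)$ have the same image in $\mathrm{Aut}(\tilde M)$. Some power $\gamma^e$ with $e\geq1$ lies in $H^0$, and acts as $\lambda(q)$ with $|q|<1$. Thus the elliptic curve $\C^*/q^{\mathbb Z}$ acts on $M$ with finite stabilizers. Let $E$ be its image in $\mathrm{Aut}(M)$. Then $M\to M/E$ is a principal elliptic bundle.

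Pull back to $\tilde M$ an orbifold K\"ahler form of the weighted projective space, and average it over $1,\gamma,\dots,\gamma^{e-1}$. The result descends to a K\"ahler form on $M/E$. $\square$

\section{Cohomology of torus towers}

\subsection{Direct images}

\begin{lemma}\label{direct}
A torus tower $f:M\to F$ satisfies conditions (a) and (c) of Theorem \ref{crit}. If $H^0(F,\Theta_F)=0$, it also satisfies (b). $\square$
\end{lemma}
{\bf Proof.} Each step has trivial vertical tangent bundle, which gives (a). For the rest we use induction on the length, allowing the total space to be an orbifold. Write $f=g\circ p$, where $p:B_l\to B_{l-1}$ is a principal $T$-bundle. Translations act trivially on the cohomology of $T$. So $R^bp_*\C$ is constant, and $R^1p_*\cO=H^1(T,\cO_T)\otimes\cO$.

Unipotent local systems are closed under subquotients and extensions. The Leray spectral sequence therefore shows that all $R^qf_*\C$ are unipotent. It also gives an exact sequence
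\[
0\longrightarrow R^1g_*\cO\longrightarrow R^1f_*\cO\longrightarrow H^1(T,\cO_T)\otimes\cO_F .
\]
Applying $\mathrm{Hom}(\Omega^1_F,-)$ yields (b). $\square$

\subsection{Persistence of the volume form on a fibre}

The fibres of a torus tower are torus towers over a point. They are nilmanifolds, and the arguments of this subsection come from that theory \cite{no,cfgu,ro,bdv}. We give them in full because we need a formal version. Denote by $\mathcal E^\bullet$ the algebra of smooth complex forms.

\begin{lemma}\label{frame}
Let $N$ be a torus tower of dimension $d$ over a point. There is a coframe $\eta^1,\dots,\eta^d$ of smooth $(1,0)$-forms with the following properties, where $\cS$ is the $\C$-algebra generated by the $\eta^j$ and $\bar\eta^j$.
\begin{enumerate}
\item The form $d\eta^j$ lies in the subalgebra generated by the $\eta^i,\bar\eta^i$ with $i<j$.
\item The inclusions $(\cS,d)\subset(\mathcal E^\bullet(N),d)$ and $(\cS^{0,\bullet},\bar\partial)\subset(\mathcal E^{0,\bullet}(N),\bar\partial)$ are quasi-isomorphisms. $\square$
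\end{enumerate}
\end{lemma}
{\bf Proof.} Let $p:N\to N'$ be the last step, with group $T=\C^r/\Lambda$. Assume the lemma for $N'$, with algebra $\cS'$. Each component $\vartheta$ of a smooth connection form is a $T$-invariant complex $1$-form which restricts to a coordinate differential $dz$ on the fibres, and $d\vartheta=p^*\kappa$ for a closed form $\kappa$. After subtracting a form pulled back from $N'$, we may assume $\kappa\in\cS'$.

We have $\vartheta^{0,1}=p^*\beta$ for some $\beta$, and $\bar\partial\beta=\kappa^{0,2}\in\cS'$. By property 2 for $N'$ in degrees $2$ and $1$, we can write $\beta=\beta_0+\bar\partial g$ with $\beta_0\in(\cS')^{0,1}$. Then
\[
\eta=\vartheta-p^*(\beta_0+dg)
\]
has type $(1,0)$, and $d\eta\in p^*\cS'$. Adding these $r$ forms to the coframe of $N'$ gives property 1.

The torus $T$ acts trivially on de Rham cohomology. It also acts trivially on $H^q(N,\cO_N)$, which is a holomorphic representation. So both are computed by $T$-invariant forms. These are the tensor product of the forms on $N'$ with the exterior algebra on the new generators. Filter by the degree in the new generators. On the associated graded complexes, property 2 follows from property 2 for $N'$. $\square$

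\begin{proposition}\label{persist}
The volume form of a torus tower $N$ over a point is persistent. $\square$
\end{proposition}
{\bf Proof.} Let $X_1,\dots,X_d$ be the frame dual to that of Lemma \ref{frame}. By property 1, the $X_j$ and $\bar X_j$ span a nilpotent Lie algebra $\mathfrak g$ over $\C$. Also, the subbundles spanned by $X_j,\dots,X_d$ are holomorphic, and the $X_j$ give holomorphic frames of the successive quotients. By property 2,
\[
\mathfrak k=\cS^{0,\bullet}\otimes\langle X_1,\dots,X_d\rangle\ \subset\ \mathcal E^{0,\bullet}(N,\Theta_N)
\]
is therefore a quasi-isomorphism of differential graded Lie algebras. By \cite{gm}, every formal deformation over $R=\C[[x_1,\dots,x_e]]$ is given by a solution $\varphi\in\mathfrak k^1\otimes\mathfrak m_R$ of the Maurer--Cartan equation.

The graph of $\varphi$ is a Lie subalgebra $\mathfrak q$ of $\mathfrak g_R=\mathfrak g\otimes R$. It spans the $(0,1)$-vectors of the deformation, and $\mathfrak g_R/\mathfrak q$ is free of rank $d$. Let $\Omega$ be a generator of $\bigwedge^d(\mathfrak g_R/\mathfrak q)^*$, regarded as a $d$-form on $N$ with coefficients in $R$. For $Z\in\mathfrak q$ we have
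\[
\iota_Zd\Omega=L_Z\Omega=-\mathrm{tr}\bigl(\mathrm{ad}\,Z\mid\mathfrak g_R/\mathfrak q\bigr)\,\Omega=0,
\]
because $\mathrm{ad}\,Z$ is nilpotent and $R$ is a domain. Hence $d\Omega\in\bigwedge^{d+1}(\mathfrak g_R/\mathfrak q)^*=0$. So $\Omega$ is a holomorphic relative volume form over every Artinian quotient of $R$. $\square$

\section{Proof of Theorem \ref{crit}}

Let $f:M\to F$ satisfy (a)--(d), and let $\{M_k\}$ be a formal deformation of $M$. By Lemma \ref{formal} it suffices to extend pluricanonical forms to each $M_k$.

\subsection{Deformation of the fibration}

Since $M_U\to M$ is unramified, $M_k$ induces a deformation $M_{U,k}$ of $M_U$ for every chart $U$ of $F$. Its underlying topological space is $M_U$, so we can form the sheaf of $A_k$-algebras
\[
\cA_k=f_*\cO_{M_{U,k}}
\]
on $U$. These sheaves are compatible with the changes of charts, and $\cA_0=\cO_F$. The next lemma is an orbifold version of Horikawa's argument \cite{ho}.

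\begin{lemma}\label{stable}
The map $\cA_k\to\cA_{k-1}$ is surjective for every $k\geq1$. $\square$
\end{lemma}
{\bf Proof.} We use induction on $k$. The sequence
\[
0\longrightarrow\cO_M\xrightarrow{\ t^k\ }\cO_{M_k}\longrightarrow\cO_{M_{k-1}}\longrightarrow0
\]
has a connecting map $\delta:\cA_{k-1}\to R^1f_*\cO_M$, and we must show that $\delta=0$. Computing with local lifts gives $\delta(ab)=a_0\delta(b)+b_0\delta(a)$, where the subscript denotes reduction modulo $t$. Also $\delta(ta)=0$, since $ta$ is well defined on $M_k$.

By the inductive hypothesis, $\cA_{k-1}/t\cA_{k-1}=\cO_F$. So $\delta$ is induced by a $\C$-derivation of $\cO_F$ into the coherent sheaf $R^1f_*\cO_M$. In coordinates $y_i$, such a derivation equals $h\mapsto\sum(\partial h/\partial y_i)\,\delta(y_i)$. Indeed, the two agree on polynomials, and Krull's intersection theorem gives the general case. Since $\delta$ is compatible with the changes of charts, it defines a global homomorphism $\Omega^1_F\to R^1f_*\cO_M$. This vanishes by (b). $\square$
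\vspace{3mm}

As $H^1(U,\cO_U)=0$, the coordinates $y_1,\dots,y_e$ of a chart lift compatibly to sections of all the $\cA_k$. The lifts define proper smooth maps
\[
M_{U,k}\longrightarrow U\times\mathrm{Spec}\,A_k .
\]
The induced homomorphism $\cO_U\otimes A_k\to\cA_k$ is an isomorphism, because it is one on each graded piece of the $t$-adic filtration. Hence the $\cA_k$ define a formal deformation $\{F_k\}$ of the orbifold $F$, and $f$ extends to compatible smooth maps $f_k:M_k\to F_k$ with $f_{k*}\cO_{M_k}=\cO_{F_k}$.

\subsection{The relative canonical bundle}

Set $\cL_k=f_{k*}K_{M_k/F_k}$.

\begin{lemma}\label{line}
The sheaf $\cL_k$ is invertible, and $f_k^*\cL_k=K_{M_k/F_k}$. The restriction of $\cL_k$ to $F_j$ is $\cL_j$ for $j\leq k$. $\square$
\end{lemma}
{\bf Proof.} Let $N$ be the fibre over a point of a chart, and centre the coordinates at that point. The maps $f_k$ give a formal deformation of $N$ over $\C[[y_1,\dots,y_e,t]]$. By (d), the volume form of $N$ extends to every infinitesimal neighbourhood of $N$ in $M_{U,k}$. By the comparison theorem it extends to a section of $K_{M_k/F_k}$ near $N$. Since $f$ is proper, this section has no zeros over some neighbourhood of the chosen point. All assertions now follow from $f_{k*}\cO_{M_k}=\cO_{F_k}$. $\square$
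\vspace{3mm}

By (a), $\cL_0$ is trivial. It remains to show that $\cL_k$ does not move in the Picard group.

\begin{proposition}\label{trivial}
The line bundle $\cL_k$ is trivial for every $k$. $\square$
\end{proposition}
{\bf Proof.} Put $\mathbb H=R^df_*\C$. By the relative Poincar\'e lemma, the $d$-th relative de Rham cohomology of $f_k$ is $\mathbb H\otimes_\C\cA_k$ \cite[I.2]{de}. A relative form of top degree is closed, so taking its class gives compatible $\cA_k$-linear maps
\[
\mathrm{per}_k:\cL_k\longrightarrow\mathbb H\otimes_\C\cA_k .
\]
We have $\mathrm{per}_0\neq0$, because a volume form $\Omega$ on a fibre satisfies $\int\Omega\wedge\bar\Omega\neq0$ and so is not exact.

By (c) there is a filtration $0=\mathbb W_0\subset\dots\subset\mathbb W_b=\mathbb H$ whose quotients are constant of rank one. Let $i\geq1$ be the least index such that $\mathrm{per}_k$ takes values in $\mathbb W_i\otimes\cA_k$ for all $k$. Projection to $\mathbb W_i/\mathbb W_{i-1}$ gives compatible global homomorphisms
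\[
\lambda_k:\cL_k\longrightarrow\cA_k,
\]
not all zero.

Let $j$ be the least index with $\lambda_j\neq0$. Then $\lambda_{k+j}$ takes values in $t^j\cA_{k+j}\simeq\cA_k$, and it kills $t^{k+1}\cL_{k+j}$. Division by $t^j$ therefore gives homomorphisms $\mu_k:\cL_k\to\cA_k$ whose common reduction $\mu_0$ is nonzero. Since $\cL_0\simeq\cO_F$ and $F$ is compact and connected, $\mu_0$ is a nonzero constant. By Nakayama's lemma, $\mu_k$ is an isomorphism. $\square$

\subsection{Completion of the proof}

Lemma \ref{line} and Proposition \ref{trivial} give $K_{M_k}\simeq f_k^*K_{F_k}$. By the projection formula,
\[
H^0(M_k,mK_{M_k})\simeq H^0(F_k,mK_{F_k}),
\]
compatibly with restriction to the central fibres. The orbifold $F$ has property $(E_m)$ by Proposition \ref{orbext}, and hence so does $M$. Theorem \ref{crit} follows from Lemma \ref{formal}. $\square$

\section{Proof of Theorems \ref{main} and \ref{lck}}

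If $P_m(M)=0$, property $(E_m)$ holds trivially and Lemma \ref{formal} applies. So in both theorems we may assume $P_m(M)>0$.
\vspace{3mm}

\noindent{\bf Proof of Theorem \ref{main}.} Let $M$ be a torus tower over the compact K\"ahler orbifold $B$. The relative canonical bundle is trivial, so $P_m(B)=P_m(M)>0$. By Proposition \ref{novf} we can prolong the tower to a torus tower $f:M\to F$, where $F$ is K\"ahler and $H^0(F,\Theta_F)=0$. Conditions (a), (b) and (c) hold by Lemma \ref{direct}, and (d) holds by Proposition \ref{persist}. Now apply Theorem \ref{crit}. $\square$
\vspace{3mm}

\noindent{\bf Proof of Theorem \ref{lck}.} Plurigenera are deformation invariant for curves, and for all compact complex surfaces by Iitaka's theorem \cite{ii}. In these dimensions the extension statement follows from Grauert's base change theorem. If $\dim M\geq3$, then $M$ is a principal elliptic bundle over a compact K\"ahler orbifold, by Theorem \ref{OV} and Proposition \ref{hopf}. So Theorem \ref{main} applies.

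If every member of a family is LCK with potential, each function $t\mapsto P_m(M_t)$ is locally constant, and hence constant on a connected base. The Kodaira dimension is determined by the plurigenera, and Vaisman manifolds are LCK with potential. This proves Conjecture \ref{conj}. $\square$
\vspace{3mm}

\noindent{\bf Proof of Corollary \ref{sasaki}.} A smooth family of Sasakian structures on $S$ gives a smooth family of Vaisman structures on $M=S\times S^1$. The Reeb field and the generator of $S^1$ combine to a nowhere vanishing holomorphic vector field $\zeta$. By Lemma \ref{inv}, every section of $mK_M$ is invariant under its complex flow. Contraction with $\zeta$ in each of the $m$ factors identifies the invariant sections with the basic holomorphic $m$-canonical forms on $S$. So the $m$-th basic plurigenus equals $P_m(M)$, which is constant by Theorem \ref{lck}. $\square$

\end{document}
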